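\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}
\title[Stable classification of lattices]
{A short proof of the stable classification of lattices with characteristic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of F.~Deloup and
G.~Massuyeau which classifies lattices with characteristic forms, up to
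unimodular summands, by their discriminant quadratic functions. An
isomorphism of discriminants is lifted to a homomorphism of lattices. The
failure of this lift to be an isometry is a signed sum of binomial
coefficients, and each term is absorbed by a unimodular lattice of rank one.
The argument uses neither localization nor gluing, and it treats degenerate
and nondegenerate lattices at the same time.
\end{abstract}
\maketitle

A characteristic form for a symmetric bilinear lattice $(M,f)$ is a linear
form $c:M\to\Z$ such that $\frac12(f(x,x)-c(x))$ is an integer for every
$x\in M$. Evaluated on the dual lattice and reduced modulo $\Z$, the same
expression defines a quadratic function $\phi_{f,c}$ on a torsion group
$G_f$, which is infinite when $f$ is degenerate. Such functions occur in the
study of surface singularities \cite{LW}, of highly connected manifolds
\cite{Cr} and of Spin$^c$ $3$-manifolds \cite{DM2}. They do not detect
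unimodular summands. The stable classification theorem of Deloup and
Massuyeau \cite[Theorem 3.2]{DM1} says that nothing else is lost, and
identifies the isomorphisms of quadratic functions that come from stable
equivalences of lattices. Our purpose is to give a simpler proof of this
theorem in its full generality (Theorem \ref{th:main}). The embedding theorem
and the Gauss sum criterion of the same paper
\cite[Theorems 2.10 and 4.1]{DM1} are neither used nor reproved here.

\medskip
For nondegenerate lattices without characteristic forms, the result goes back
to Kneser and Puppe \cite{KP}, who proved it when $G_f$ has odd order. As
Wall recounts in \cite{Wa}, complete proofs were found by Wilkens, using matrix
computations, and by Durfee, using $p$-adic analysis (see \cite{Du}). Wall
himself gave a direct proof of Durfee's version for quadratic forms. The proof
in \cite{DM1} quotes Durfee for the nondegenerate case, recovers the
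characteristic form from the embedding theorem, and reaches degenerate
lattices by choosing compatible splittings of the two radicals.

The closest direct proof that we know of is in Crowley's thesis
\cite[Chapter 3]{Cr}. There, two nondegenerate lattices are glued along an
isomorphism of their quadratic functions. The union is shown to be unimodular,
and is then used as the stabilizing summand in the construction of an
isometry. Degenerate lattices are handled in a further step, by means of
quadratic linking families. See \cite[\S 4]{CS} for gluing over general rings.

\medskip
Our proof rests on two elementary lemmas (\S \ref{sec:lemmas}). The first
writes an integer-valued quadratic function as a sum of terms
$\pm\binom{\ell}{2}$ with $\ell$ linear. Since $\pm\binom{t}{2}$ is the
quadratic function of a unimodular lattice of rank one, it turns any linear
lift of an isomorphism of discriminants into an isometric map from one lattice
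to a stabilization of the other. The second lemma says that such a map splits,
with a unimodular complement. The theorem follows at once
(\S \ref{sec:stable}). No union of lattices is formed, there is no reduction
to the nondegenerate case, and the characteristic forms need no separate
argument: they come out matched exactly. The price is that the stabilizing
summands may have larger rank than those obtained by gluing.

\medskip
The ingredients have classical sources. The binomial basis for integer-valued
polynomials goes back to Newton and P\'olya. Lemma \ref{lem:split} is a
variant of the usual argument for splitting off a unimodular sublattice
\cite[Chapter I, \S 3]{MH}. Lifting a map of cokernels and recording the
integral error term is standard in Ranicki's theory of formations \cite{Ra}.
What we contribute is the way they are combined.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

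By a \emph{lattice} we mean a free abelian group $M$ of finite rank. We put
$M^*=\Hom(M,\Z)$ and $M_\Q=M\otimes\Q$. Linear and bilinear maps are extended
over $\Q$ without change of notation. A \emph{bilinear lattice} $(M,f)$ is a
lattice with a symmetric bilinear form $f:M\times M\to\Z$, possibly
degenerate. It is \emph{unimodular} if the adjoint map
$\widehat f:M\to M^*$ is bijective. Set
$$
M^\sharp=\{x\in M_\Q : f(x,M)\subset\Z\},\qquad G_f=M^\sharp/M .
$$
The Smith normal form of $\widehat f$ shows that
$M^\sharp=\Z^r\oplus\Q^s$ in suitable coordinates on $M_\Q$.

Evaluation identifies $M_\Q/M$ with $\Hom(M^*,\Q/\Z)$, and $G_f$ is by
definition the subgroup annihilating $\widehat f(M)$. Thus
\begin{equation}\label{eq:dual}
G_f=\Hom(\Coker\widehat f,\Q/\Z).
\end{equation}
In particular, an isomorphism $\psi:\Coker\widehat f\to\Coker\widehat{f'}$
has a dual isomorphism $\psi^\sharp:G_{f'}\to G_f$. Homomorphisms to $\Q/\Z$
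separate the elements of an abelian group. Hence \eqref{eq:dual} shows that
$f$ is unimodular if and only if $G_f=0$, and that for $\alpha\in M^*$,
\begin{equation}\label{eq:integral}
\alpha(M^\sharp)\subset\Z\iff\alpha\in\widehat f(M).
\end{equation}

A \emph{triple} $(M,f,c)$ is a bilinear lattice with a characteristic form.
It defines a polynomial function
$$
q_{f,c}:M_\Q\to\Q,\qquad q_{f,c}(x)=\tfrac12\bigl(f(x,x)-c(x)\bigr),
$$
whose homogeneous parts give back $f$ and $c$. For $x\in M^\sharp$ and
$y\in M$, the difference $q_{f,c}(x+y)-q_{f,c}(x)=q_{f,c}(y)+f(x,y)$ is an
integer. So we may define the \emph{discriminant quadratic function}
$$
\phi_{f,c}:G_f\to\Q/\Z,\qquad \phi_{f,c}([x])=q_{f,c}(x)\bmod\Z .
$$
It depends on $c$ only modulo $2\widehat f(M)$. An \emph{isomorphism of
quadratic functions} is a group isomorphism $\Psi:G_{f'}\to G_f$ with
$\phi_{f,c}\circ\Psi=\phi_{f',c'}$. All these constructions commute with
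orthogonal sums.

We write $(\Z,a,b)$ for the triple with $f(1,1)=a$ and $c(1)=b$. For
$\varepsilon=\pm1$, the triple $(\Z,\varepsilon,\varepsilon)$ is unimodular and
\begin{equation}\label{eq:rankone}
q_{\varepsilon,\varepsilon}(t)=\varepsilon\,\frac{t^2-t}{2}
=\varepsilon\binom t2 .
\end{equation}

\section{Two lemmas on lattices}\label{sec:lemmas}

\subsection{Quadratic functions with integer values}
The first lemma will provide the stabilizing summand on one side.

\begin{lemma}\label{lem:binomial}
Let $(M,f)$ be a bilinear lattice and let $e:M_\Q\to\Q$ be a polynomial of
degree at most $2$ with $e(0)=0$ and $e(M^\sharp)\subset\Z$. Then
$$
e=\sum_{i=1}^k\varepsilon_i\binom{\ell_i}{2}
$$
for some signs $\varepsilon_i=\pm1$ and some linear forms
$\ell_i:M_\Q\to\Q$ with $\ell_i(M^\sharp)\subset\Z$.
\end{lemma}

\begin{proof}
Choose coordinates in which $M^\sharp=\Z^r\oplus\Q^s$. A polynomial with
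integer values on all of $\Q^s$ is constant, by continuity. So $e$ depends only
on the first $r$ coordinates, and we can write
$$
e=\sum_i a_i\,x_i+\sum_i a_{ii}\binom{x_i}{2}+\sum_{i<j}a_{ij}\,x_ix_j .
$$
The coefficients are integers, as one sees by evaluating at the basis vectors
$v_i$ of $\Z^r$ and then at $v_i+v_j$ for $i\le j$. The lemma now follows,
repeated terms being allowed, from the identities
\[
x=\binom{-x}{2}-\binom x2,\qquad
xy=\binom{x+y}{2}-\binom x2-\binom y2 . \qedhere
\]
\end{proof}

\subsection{Orthogonal summands}
The second lemma will provide the stabilizing summand on the other side.

\begin{lemma}\label{lem:split}
Let $\iota:(M,f)\to(L,h)$ be a homomorphism of bilinear lattices which
preserves the forms, sends $M^\sharp$ into $L^\sharp$, and induces a bijection
$G_f\to G_h$. Then $\iota$ is injective, and $L$ is the orthogonal direct sum
of $\iota(M)$ and a unimodular sublattice.
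\end{lemma}

\begin{proof}
Suppose that $x\in M_\Q$ and $\iota(x)\in L$. Then
$f(x,M)=h(\iota(x),\iota(M))\subset\Z$, so $x\in M^\sharp$, and the
injectivity of $G_f\to G_h$ gives $x\in M$. It follows that $L/\iota(M)$ is
torsion-free. It also follows that $\iota$ is injective, since its kernel on
$M_\Q$ is a vector space contained in $M$. We regard $M$ as a sublattice of
$L$.

Lift a basis of $L/M$ to elements $w_1,\dots,w_n$ of $L$. The linear form
$h(w_i,-)$ takes integer values on $M^\sharp\subset L^\sharp$. By
\eqref{eq:integral}, its restriction to $M$ is $f(y_i,-)$ for some $y_i\in M$.
The elements $w_i-y_i$ therefore span a direct complement $W$ of $M$ which is
orthogonal to $M$. Finally $G_h=G_f\oplus G_{h|_W}$, so the surjectivity of
$G_f\to G_h$ gives $G_{h|_W}=0$. Hence $W$ is unimodular.
\end{proof}

\section{The stable classification theorem}\label{sec:stable}

We use the terminology of \cite[\S 3]{DM1}. An \emph{isomorphism} from
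$(M',f',c')$ to $(M,f,c)$ is a group isomorphism $M'\to M$ which pulls $f$
back to $f'$, and $c$ back to $c'$ modulo $2\widehat{f'}(M')$. A \emph{stable
equivalence} is an isomorphism
\begin{equation}\label{eq:stable}
\mathfrak s:(M',f',c')\oplus(U',g',u')\longrightarrow(M,f,c)\oplus(U,g,u),
\end{equation}
where $(U,g,u)$ and $(U',g',u')$ are unimodular triples. As $G_g$ and $G_{g'}$
vanish, $\mathfrak s$ induces an isomorphism of quadratic functions
$G_{f'}\to G_f$, which is said to \emph{lift} to $\mathfrak s$. The main point
is that an isomorphism of quadratic functions lifts as soon as it is induced by
a linear map of lattices.

\begin{proposition}\label{prop:lift}
Let $(M,f,c)$ and $(M',f',c')$ be triples. Let $p:M'\to M$ be a group
homomorphism which sends $M'^\sharp$ into $M^\sharp$ and induces an
isomorphism of quadratic functions $\Psi:G_{f'}\to G_f$. Then $\Psi$ lifts to a
stable equivalence.
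\end{proposition}

\begin{proof}
Since $\phi_{f,c}\circ\Psi=\phi_{f',c'}$, the polynomial
$q_{f',c'}-q_{f,c}\circ p$ takes integer values on $M'^\sharp$. By Lemma
\ref{lem:binomial},
\begin{equation}\label{eq:key}
q_{f',c'}=q_{f,c}\circ p+\sum_{i=1}^k\varepsilon_i\binom{\ell_i}{2},
\qquad \ell_i(M'^\sharp)\subset\Z .
\end{equation}
Put $(U,g,u)=\bigoplus_{i=1}^k(\Z,\varepsilon_i,\varepsilon_i)$ and
$$
\iota=(p,\ell_1,\dots,\ell_k):M'\longrightarrow M\oplus U .
$$
By \eqref{eq:rankone}, equation \eqref{eq:key} reads
$q_{f',c'}=q_{f\oplus g,\,c\oplus u}\circ\iota$. So $\iota$ pulls
$f\oplus g$ back to $f'$ and $c\oplus u$ back to $c'$. Moreover $\iota$ sends
$M'^\sharp$ into $M^\sharp\oplus U=(M\oplus U)^\sharp$ and induces the
bijection $\Psi$. By Lemma \ref{lem:split}, $\iota$ is injective and there is
an orthogonal decomposition $M\oplus U=\iota(M')\oplus U'$ with $U'$
unimodular. Let $g'$ and $u'$ be the restrictions of $f\oplus g$ and
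$c\oplus u$ to $U'$. Then $\mathfrak s(x,w)=\iota(x)+w$ is a stable
equivalence inducing $\Psi$.
\end{proof}

\begin{theorem}[Deloup--Massuyeau]\label{th:main}
Let $(M,f,c)$ and $(M',f',c')$ be triples, possibly degenerate. They are stably
equivalent if and only if there is an isomorphism
$\psi:\Coker\widehat f\to\Coker\widehat{f'}$ such that
$\phi_{f,c}\circ\psi^\sharp=\phi_{f',c'}$. For every such $\psi$, the
isomorphism $\psi^\sharp$ lifts to a stable equivalence.
\end{theorem}

\begin{proof}
Let $\mathfrak s$ be a stable equivalence as in \eqref{eq:stable}. Since it
preserves the bilinear forms, its transpose induces an isomorphism between the
cokernels of their adjoint maps. Unimodular summands do not contribute to these
cokernels, so this is an isomorphism
$\psi:\Coker\widehat f\to\Coker\widehat{f'}$. By \eqref{eq:dual},
$\psi^\sharp$ is the isomorphism of quadratic functions induced by
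$\mathfrak s$.

Conversely, let $\psi$ be as in the statement. Since $M^*$ is free, $\psi$ is
induced by a homomorphism $M^*\to M'^*$, which is the transpose $p^*$ of some
$p:M'\to M$. The map $M'_\Q/M'\to M_\Q/M$ induced by $p$ is
$\Hom(p^*,\Q/\Z)$, so it restricts to $\psi^\sharp$ on $G_{f'}$. In other
words, $p$ sends $M'^\sharp$ into $M^\sharp$ and induces $\psi^\sharp$.
Proposition \ref{prop:lift} applies.
\end{proof}

\begin{example}
Take $(M',f',c')=(\Z,2,0)$, $(M,f,c)=(\Z,-2,-2)$ and $p=\mathrm{Id}$. Both
dual lattices are $\frac12\Z$, and \eqref{eq:key} is the identity
$x^2=(x-x^2)+\binom{2x}{2}$. Thus $\iota(1)=(1,2)$. The orthogonal complement
is spanned by $(1,1)$, and we obtain
$$
(\Z,2,0)\oplus(\Z,-1,-1)\simeq(\Z,-2,-2)\oplus(\Z,1,1).
$$
\end{example}

\begin{remark}
Suppose that $f$ and $f'$ are even and that $c$ and $c'$ vanish. Then
$q_{f',0}-q_{f,0}\circ p$ is homogeneous, hence a sum of products $\ell\ell'$
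of linear forms with integer values on $M'^\sharp$. Each product is absorbed by
a hyperbolic plane with zero characteristic form. With this choice of $U$, the
proof of Proposition \ref{prop:lift} gives $u'=0$, so $U'$ is even too. This
recovers the theorem of Durfee and Wall on even lattices \cite{Du,Wa}.
\end{remark}

We end with the principal application given in \cite[Corollary 3.5]{DM1}. Its
hypothesis allows an arbitrary isomorphism of quadratic functions, which need
not be of the form $\psi^\sharp$, so we first adjust it on the divisible
subgroup. Here, and only here, we quote a theorem, which is also used in
\cite{DM1}: an indefinite unimodular bilinear lattice which is not even has an
orthogonal basis of vectors of square $\pm1$ \cite[Chapter V, Theorem 4]{Se}.

\begin{corollary}
Two triples have isomorphic discriminant quadratic functions if and only if
they become isomorphic after adding copies of $(\Z,1,1)$ and $(\Z,-1,1)$ to
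each of them.
\end{corollary}

\begin{proof}
The ``if'' part is clear. Let $\Psi:G_{f'}\to G_f$ be an isomorphism of
quadratic functions. Write $M=M_0\oplus K$ with $K=\Ker\widehat f$. Then
$M^\sharp=M_0^\sharp\oplus K_\Q$, where $M_0^\sharp$ is a lattice. So
$G_f=A\oplus D$, where $A=M_0^\sharp/M_0$ is finite and $D=K_\Q/K$ is the
maximal divisible subgroup. The form $\kappa=-\frac12c|_K$ lies in $K^*$, and
\begin{equation}\label{eq:radical}
\phi_{f,c}(a+[z])=\phi_{f,c}(a)+\kappa(z)\bmod\Z
\qquad(a\in G_f,\ z\in K_\Q).
\end{equation}
We use the same notation, with primes, for $M'$.

Since $\Psi(D')=D$, the lattices $K$ and $K'$ have the same rank. An integer
$n\ge1$ divides $\kappa$ in $K^*$ exactly when $\phi_{f,c}$ vanishes on the
$n$-torsion of $D$, so $\kappa$ and $\kappa'$ have the same divisors. As a
primitive vector of a lattice extends to a basis, there is an isomorphism
$\theta:K'\to K$ with $\kappa\circ\theta=\kappa'$.

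Define $p:M'^\sharp\to M^\sharp$ to be $\theta$ on $K'_\Q$, and to be any
homomorphism lifting $x\mapsto\Psi([x])$ on the lattice $(M'_0)^\sharp$. Then
$p(M')\subset M$. The induced map $G_{f'}\to G_f$ agrees with $\Psi$ on $A'$
and carries $D'$ isomorphically onto $D$. It is bijective because
$G_f=\Psi(A')\oplus D$, and it preserves the quadratic functions by
\eqref{eq:radical}. Proposition \ref{prop:lift} gives a stable equivalence
\eqref{eq:stable}.

Add $(\Z,1,1)\oplus(\Z,-1,1)$ to both sides. The two stabilizing lattices
become indefinite and not even, hence diagonal with entries $\pm1$. On a
unimodular lattice $(U,g)$, any two characteristic forms agree modulo
$2U^*=2\widehat g(U)$. So both stabilizing triples are isomorphic to sums of
copies of $(\Z,\pm1,1)$.
\end{proof}

\end{document}
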